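\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bdy}{\partial}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\area}{\operatorname{area}}

\title{A simpler proof of the density of cusp shapes for fixed tunnel number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dang and Purcell proved that one-cusped hyperbolic 3-manifolds of any fixed tunnel number realize a dense set of cusp shapes. We give a simpler proof. The cusp shape appears as a parameter in an explicit family of free Kleinian groups, where a short area estimate replaces the theorem that maximal cusps are dense. The manifolds are then obtained by doubling and Dehn filling, and their tunnel number is detected by mod~2 homology.
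\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

We compare a geometric and a topological invariant of an orientable hyperbolic 3-manifold with one cusp.

The geometric invariant is the \emph{cusp shape}. A horospherical cross section of the cusp is a flat torus, well defined up to scale. Together with a basis of its fundamental group, it determines a point of the Teichm\"uller space of the torus. Nimershiem showed that the shapes of cusps of hyperbolic 3-manifolds are dense~\cite{Nimershiem}.

The topological invariant is the \emph{tunnel number}. This is the least $n$ for which the manifold splits along a surface of genus $n+1$ into a handlebody and a compression body, the latter made from a collar of the boundary torus and $n$ one-handles. Manifolds of small tunnel number are quite special; see~\cite{Elzenaar} for a recent study of the case $n=1$. Dang and Purcell showed that their cusp shapes are nonetheless dense.

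\begin{theorem}\label{Thm:Main}
Fix an integer $n\geq 1$. Every nonempty open subset of the Teichm\"uller space of the torus contains the cusp shape of a complete, finite volume, one-cusped hyperbolic 3-manifold of tunnel number exactly $n$.
\end{theorem}

The case $n=1$ is \cite[Theorem~1.1]{DangPurcell}. The general case is \cite[Theorem~1.2]{DangPurcell}, where the exact value of the tunnel number was conditional on work of Maher and Schleimer~\cite{MaherSchleimer}.

The proof in~\cite{DangPurcell} approximates a hyperbolic structure on a compression body by maximally pinched ones, glues on a maximally pinched handlebody, and Dehn fills. The approximation comes from the density of maximal cusps, a theorem of Canary, Culler, Hersonsky, and Shalen~\cite{CCHS} that rests on a delicate pinching estimate of McMullen~\cite{McMullen}. The Density theorem~\cite{NamaziSouto, Ohshika} is also invoked. The handlebody comes from Thurston's hyperbolization theorem, and the lower bound on tunnel number from distances in the curve complex~\cite{MaherSchleimer, ScharlemannTomova}.

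Our proof uses none of these results. The main idea is to work with a compression body that has a totally geodesic 3-punctured sphere running through its cusp, and to cut it open along that surface. The resulting group has round disks in its domain of discontinuity, and these survive all the deformations we make. Integrating over them bounds the change in cusp shape by the square root of the hyperbolic area of the region being deformed. This crude bound is enough to control pinching. The other two changes are topological: we double the compression body instead of finding a handlebody to match it, and we bound tunnel number from below by homology.

We do rely on the classical theory of quasiconformal deformations, including Sullivan's rigidity theorem (Theorem~\ref{Thm:Deformation}), on a finiteness criterion of Keen, Maskit, and Series (Theorem~\ref{Thm:KMS}), and on the hyperbolic Dehn filling theorem.

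Several ideas are borrowed. The groups we use form the Maskit embedding of the twice-punctured torus, in the coordinates of~\cite{Series}. The plan of finding a rigid boundary group, shortening a pants decomposition nearby, and then pinching is that of~\cite{McMullen, CCHS}, and the choice of a generic boundary group goes back to Bers~\cite{Bers:Boundaries}. The integral inequality in Lemma~\ref{Lem:Area} is familiar from the theory of the Bers embedding; see for example~\cite[Section~2]{Matsuda}. Gluing along 3-punctured spheres~\cite{Adams} and then filling along curves in a Heegaard surface follows~\cite{CLP, BurtonPurcell, DangPurcell}.

Section~\ref{Sec:Family} describes the groups. In Section~\ref{Sec:Pinched} we find maximally pinched groups with one parameter nearly prescribed. In Section~\ref{Sec:ComprBodies} we glue their convex cores into compression bodies, turning that parameter into a cusp shape. Section~\ref{Sec:Proof} completes the proof.

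\section{A family of Kleinian groups}\label{Sec:Family}

For $s,t\in\CC$, let $U_s(z)=z+s$ and $V_t(z)=z/(1-tz)$. Define
\[
A=U_2,\qquad B=V_2,\qquad C=C_{s,t}=V_tU_s^{-1},\qquad \hat B=C^{-1}BC=U_sBU_s^{-1},
\]
and let $\Gamma(s,t)=\langle A,B,C\rangle$. We view $\Gamma(s,t)$ as a representation of the free group on three letters. The squared trace of each word is then a polynomial in $s$ and $t$.

The subgroup $F_1=\langle A,B\rangle$ is the level two congruence subgroup of $\PSL(2,\ZZ)$. It acts on $D_1=\{\im z<0\}$ with quotient a 3-punctured sphere. The punctures correspond to the parabolics $A$, $B$, $AB$, which fix $\infty$, $0$, $1$ respectively. In the same way, $F_2=\langle A,\hat B\rangle=U_sF_1U_s^{-1}$ acts on $D_2=\{\im z>\im s\}$. We write $\Omega$ for the domain of discontinuity of a Kleinian group.

\begin{definition}\label{Def:Slice}
The \emph{Maskit slice} $\calM$ is the set of pairs $(s,t)$ with positive imaginary parts for which $\Gamma=\Gamma(s,t)$ has the following properties.
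\begin{enumerate}
\item $\Gamma$ is discrete and is freely generated by $A$, $B$, $C$.
\item For $g\in\Gamma$, the disks $g(D_i)$ and $D_j$ are disjoint unless $i=j$ and $g\in F_i$.
\item Apart from the translates of $D_1$ and $D_2$, the set $\Omega$ has just one component $\Delta$. It is simply connected, and $X=\Delta/\Gamma$ is a twice-punctured torus with punctures corresponding to $AB$ and $A\hat B$.
\item Every parabolic in $\Gamma$ is conjugate to a power of $A$, $B$, $AB$, or $A\hat B$.
\end{enumerate}
\end{definition}

Maskit's combination theorem provides examples.

\begin{proposition}[{\cite[Proposition~2.1]{Series}}]\label{Prop:Examples}
If $\im s>1$, $\im t>1$, and $\im s\cdot\im t>4$, then $(s,t)\in\calM$. \qed
\end{proposition}

In the notation of~\cite{Series}, $(\tau_1,\tau_2)=(s,t)$ and $(S_1,S_2,T)=(A,B^{-1},C^{-1})$. These groups are geometrically finite, so the eight punctures of $\Omega/\Gamma$ are paired by exactly four conjugacy classes of maximal parabolic subgroups. This accounts for (4).

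The two parameters play symmetric roles. Conjugation by $J(z)=-1/z$ takes $A$, $B$, $C_{s,t}$ to $B$, $A$, $C_{t,s}^{-1}$. Moreover, $J$ preserves $D_1$ and takes $C(D_2)$ to $\{\im z>\im t\}$. Hence $J\Gamma(s,t)J=\Gamma(t,s)$, and $(s,t)\in\calM$ if and only if $(t,s)\in\calM$.

\begin{lemma}\label{Lem:Closure}
If $(s,t)$ lies in the closure $\overline{\calM}\subset\CC^2$, then \textup{(1)} and \textup{(2)} hold, and $s$ and $t$ have positive imaginary parts. In particular, $D_1/F_1$ and $D_2/F_2$ are distinct components of $\Omega/\Gamma$.
\end{lemma}

\begin{proof}
A limit of discrete, faithful representations of a nonabelian free group is discrete and faithful~\cite{Jorgensen}, which gives (1). Disjointness of open disks is a closed condition, which gives (2). If $s$ or $t$ were real, two of the disjoint disks $D_1$, $D_2$, $C(D_2)$ would be complementary half planes, leaving no room for the third. Finally, $D_i\subset\Omega$ by (2), while $\bdy D_i$ is the limit set of $F_i$.
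\end{proof}

\begin{definition}\label{Def:Deformation}
Let $(s,t)\in\overline{\calM}$. A \emph{deformation} of $\Gamma=\Gamma(s,t)$ is a quasiconformal homeomorphism $f$ of the Riemann sphere that fixes $0$, $1$, $\infty$ and satisfies $f\Gamma f^{-1}\subset\PSL(2,\CC)$. Its \emph{new parameters} are $s'=f(s)$ and $t'=JfJ(t)$.
\end{definition}

\begin{lemma}\label{Lem:Deformation}
A deformation $f$ conjugates $A$, $B$, $C_{s,t}$ to $A$, $B$, $C_{s',t'}$. It satisfies $f(z)=z$ on $\RR$, and $f(z)=z+s'-s$ on $\RR+s$. Moreover, $(s,t)\in\calM$ if and only if $(s',t')\in\calM$.
\end{lemma}

\begin{proof}
For nonzero $a$ and $b$, the product $U_aV_b$ is parabolic exactly when $ab=4$, and it then fixes $a/2$. Conjugation by $f$ preserves parabolics and fixes the fixed points of $A$, $B$, $AB$, so $f$ commutes with $A$ and $B$. It therefore fixes each point of the orbit $F_1(\infty)$, which is dense in $\RR$.

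The map $U_{s'}^{-1}fU_s$ fixes $0$ and $\infty$, commutes with $A$, and conjugates $B$ and $AB$ to parabolics. By the same calculation it commutes with $B$, so it too fixes $\RR$ pointwise.

It follows that $C'=fCf^{-1}$ satisfies $C'^{-1}BC'=U_{s'}BU_{s'}^{-1}$. Thus $C'U_{s'}$ commutes with $B$, and equals $V_u$ for some $u$. Evaluating at $\infty$ gives $-1/u=f(-1/t)$, so $u=t'$. Finally, $f$ preserves the upper half plane and takes $D_1$, $D_2$ to the corresponding disks for $(s',t')$, so it preserves each condition of Definition~\ref{Def:Slice}.
\end{proof}

\section{Maximally pinched structures}\label{Sec:Pinched}

Following~\cite{DangPurcell}, call a Kleinian group \emph{maximally pinched} if its convex core has finite volume and is bounded by totally geodesic 3-punctured spheres. Such groups are recognized by counting parabolics. The following is the case of \cite[Theorems~I and~II]{KMS} that we need.

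\begin{theorem}[Keen, Maskit, Series]\label{Thm:KMS}
Let $\Gamma$ be a free Kleinian group of rank three with $\Omega\neq\emptyset$. If $\Gamma$ has six conjugacy classes of maximal parabolic subgroups, then it is geometrically finite, and each component of $\Omega$ is a round disk covering a 3-punctured sphere. Thus $\Gamma$ is maximally pinched. \qed
\end{theorem}

Our goal in this section is to find maximally pinched groups $\Gamma(s,t)$ with $s$ close to a given value.

\subsection{An area estimate}

For $(s,t)\in\calM$, the domain $\Delta$ lies in the strip $0<\im z<\im s$. The rectangle $R=[0,2]\times[0,\im s]$ is a fundamental domain for the action of $A$ on this strip. For measurable $E\subset X$, let $\widetilde E$ be its preimage in $\Delta$, and let $\area(E)$ be its hyperbolic area. We write $|S|$ for the Euclidean area of $S\subset\CC$.

\begin{lemma}\label{Lem:Area}
For each $h>0$ there is a constant $c_0$ such that $|\widetilde E\cap R|\leq c_0\area(E)$ whenever $(s,t)\in\calM$, $\im s\leq h$, and $E\subset X$ is measurable.
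\end{lemma}

\begin{proof}
Fix a small closed disk $Q\subset D_1$ whose translates under $F_1$ are disjoint. By (2) and (3), its translates under $\Gamma$ are disjoint and miss $\Delta$. Let $r$ be the diameter of $Q\cup([0,2]\times[0,h])$.

Take $w\in\Delta$, and let $d$ be its Euclidean distance to $\bdy\Delta$. The Koebe one-quarter theorem shows that the hyperbolic density $\rho$ of $\Delta$ satisfies $\rho(w)\geq 1/(2d)$. Any M\"obius map $g$ satisfies $|g\zeta-gw|^2=|g'(\zeta)|\,|g'(w)|\,|\zeta-w|^2$. Substituting $z=g\zeta$ and integrating with respect to area, we obtain
\begin{align*}
\frac{|Q|}{r^4}\sum_{g\,:\,gw\in R}|g'(w)|^2
&\leq \sum_{g\in\Gamma}\int_{z\in Q}\frac{|g'(w)|^2}{|z-gw|^4}
=\sum_{g\in\Gamma}\int_{\zeta\in g^{-1}Q}\frac{1}{|\zeta-w|^4}\\
&\leq\int_{|\zeta-w|\geq d}\frac{1}{|\zeta-w|^4}=\frac{\pi}{d^2}\leq 4\pi\rho(w)^2 .
\end{align*}
Now integrate in $w$ over a measurable subset of $\Delta$ that projects bijectively to $E$. The first sum integrates to $|\widetilde E\cap R|$, and $\rho^2$ integrates to $\area(E)$.
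\end{proof}

\begin{lemma}\label{Lem:Step}
For each $h>0$ there is a constant $c$ with the following property. Let $(s,t)\in\calM$ have imaginary parts at most $h$. Let $f$ be a $3$-quasiconformal deformation with $f_{\bar z}=0$ almost everywhere outside $\widetilde E$, where $E\subset X$. Then
\[ |s'-s|+|t'-t|\leq c\sqrt{\area(E)}. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Deformation}, the function $f(z)-z$ has period $2$, vanishes on the bottom of $R$, and equals $s'-s$ on the top. Since $f$ is absolutely continuous on almost every horizontal and vertical line, and $\bdy_{\bar z}=\frac12(\bdy_x+i\bdy_y)$, we get
\[ \int_R f_{\bar z}=i(s'-s). \]
The dilatation bound $|f_{\bar z}|\leq\frac12|f_z|$ shows that the Jacobian of $f$ is at least $3|f_{\bar z}|^2$. The Jacobian integrates over $R$ to $|f(R)|=2\im s'$. Also $\im s'\leq 3h$, because $f$ at most triples the modulus of the annulus obtained from the strip by dividing by $A$. By the Cauchy--Schwarz inequality and Lemma~\ref{Lem:Area},
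\[ |s'-s|^2\leq|\widetilde E\cap R|\int_R|f_{\bar z}|^2\leq 2hc_0\area(E). \]
The same argument, applied to the deformation $JfJ$ of $\Gamma(t,s)$, bounds $|t'-t|$.
\end{proof}

\subsection{Pinching}

Call $(s,t)\in\calM$ \emph{$m$-thin} if $X$ contains two disjoint annuli of modulus $m$ whose cores form a pants decomposition. Identify each annulus conformally with $(\RR/\ZZ)\times(0,m)$.

We will deform by \emph{stretching} the part $a<y<b$ of both annuli by a factor $K\geq1$. This means that we take the Beltrami coefficient of $(x,y)\mapsto(x,Ky)$ on that part, lift it to $\Delta$, and extend it by zero. The measurable Riemann mapping theorem then gives a $K$-quasiconformal deformation. On the new surface, the two annuli have modulus $m+(K-1)(b-a)$.

\begin{lemma}\label{Lem:Pinch}
Given $h>0$ and $0<\epsilon<1$, the following holds for all large $m$. If $(s_0,t_0)\in\calM$ is $m$-thin and has imaginary parts at most $h$, then there is $(s,t)\in\overline{\calM}$ with $|s-s_0|<\epsilon$ for which $\Gamma(s,t)$ is maximally pinched.
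\end{lemma}

\begin{proof}
The hyperbolic metric of $(\RR/\ZZ)\times(0,m)$ has density $(\pi/m)/\sin(\pi y/m)$, so the middle half $m/4<y<3m/4$ has area $2\pi/m$. By the Schwarz lemma, the middle halves of the two annuli have total area at most $4\pi/m$ in $X$. Stretching them by a factor of $3$ doubles the modulus of each annulus.

Repeat this operation to obtain $2^jm$-thin points $(s_j,t_j)\in\calM$. Let $c$ be the constant of Lemma~\ref{Lem:Step} for $h+1$, and take $m$ so large that $\sum_{j\geq0}c\sqrt{4\pi/(2^jm)}<\epsilon$. By induction, the imaginary parts stay below $h+1$, and
\[ |s_{j+1}-s_j|+|t_{j+1}-t_j|\leq c\sqrt{4\pi/(2^jm)}. \]
So the sequence converges to some $(s,t)\in\overline{\calM}$ with $|s-s_0|<\epsilon$.

Let $g_1$, $g_2$ be words representing the cores of the annuli; these do not depend on $j$. As the cores form a pants decomposition, $g_1$, $g_2$, $AB$, $A\hat B$ generate pairwise nonconjugate maximal cyclic subgroups. Neither $g_i$ is conjugate to $A^{\pm1}$, for otherwise an annulus of modulus $2^jm$ would embed essentially in $\Delta/\langle A\rangle$, which lies in an annulus of modulus $\frac12\im s_j$. By symmetry, neither is conjugate to $B^{\pm1}$.

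By (4), each $g_i$ is therefore loxodromic in $\Gamma(s_j,t_j)$. Its annulus lifts to $\Delta/\langle g_i\rangle$, which lies in a torus $\CC/(2\pi i\ZZ+\lambda\ZZ)$. Here $e^\lambda$ is the multiplier of $g_i$, and $\lambda$ is the homotopy class of the annulus. The modulus of an annulus in this class is at most the area of the torus divided by $|\lambda|^2$. Hence $2^jm\leq 2\pi/|\lambda|$, and $\tr^2g_i=4\cosh^2(\lambda/2)\to4$ as $j\to\infty$.

By Lemma~\ref{Lem:Closure}, the group $\Gamma(s,t)$ is discrete and free, with $\Omega\neq\emptyset$. The elements $A$, $B$, $AB$, $A\hat B$, $g_1$, $g_2$ generate six nonconjugate maximal parabolic subgroups, so Theorem~\ref{Thm:KMS} applies.
\end{proof}

\subsection{A rigid group}

It remains to find thin points with $s$ nearly prescribed. We use the following summary of classical results of Ahlfors, Bers, Kra, Maskit, and Sullivan~\cite{Ahlfors, Bers:Spaces, Kra, Maskit, Sullivan}; see also~\cite{MatsuzakiTaniguchi}.

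\begin{theorem}\label{Thm:Deformation}
Let $\Gamma$ be a finitely generated, torsion-free, nonelementary Kleinian group.
\begin{enumerate}
\item[(a)] $\Omega/\Gamma$ is a finite union of hyperbolic surfaces of finite type, say of genus $p_i$ with $q_i$ punctures. A loop around a puncture represents a generator of a maximal parabolic subgroup, and each conjugacy class of such subgroups accounts for at most two punctures.
\item[(b)] The representations of $\Gamma$ in $\PSL(2,\CC)$ induced by quasiconformal conjugacies, taken up to M\"obius conjugacy, are holomorphically and injectively parametrized by a connected complex manifold of dimension $\sum_i(3p_i-3+q_i)$. \qed
\end{enumerate}
\end{theorem}

\begin{lemma}\label{Lem:Rigid}
If $\im s_0>1$, there is a point $(s_0,t_0)\in\overline{\calM}$ such that every deformation of $\Gamma(s_0,t_0)$ has new parameters $(s_0,t_0)$.
\end{lemma}

\begin{proof}
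The set $Z=\{t:(s_0,t)\in\calM\}$ misses the lower half plane and contains $\{\im t>4\}$, by Proposition~\ref{Prop:Examples}. So its boundary meets every vertical line, and is uncountable. For each word $g$, the polynomial $\tr^2g-4$ in $t$ either vanishes identically or has finitely many roots. Choose $t_0\in\bdy Z$ that is not one of these countably many roots. Every word that is parabolic in $\Gamma=\Gamma(s_0,t_0)$ is then parabolic for $t\in Z$, so $\Gamma$ satisfies (4).

Suppose that $\Omega/\Gamma$ has a component other than $D_1/F_1$ and $D_2/F_2$, of genus $p$ with $q$ punctures. The two 3-punctured spheres already use $A$ twice, $B$ twice, and each of $AB$ and $A\hat B$ once. Thus $q\leq2$, by Theorem~\ref{Thm:Deformation}(a). The component is not a once-punctured torus, since neither $AB$ nor $A\hat B$ lies in the commutator subgroup of $\Gamma$. Being hyperbolic, it must satisfy $3p-3+q\geq2$.

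By Lemma~\ref{Lem:Deformation}, the new parameters define a holomorphic injection of the manifold in Theorem~\ref{Thm:Deformation}(b) into $\CC^2$. The dimension is at least two, so the image is a neighborhood of $(s_0,t_0)$. This neighborhood meets $\calM$, and hence lies in $\calM$, again by Lemma~\ref{Lem:Deformation}. That contradicts $t_0\in\bdy Z$.

So $\Omega/\Gamma$ consists of two 3-punctured spheres, and the manifold in Theorem~\ref{Thm:Deformation}(b) is a point.
\end{proof}

\begin{proposition}\label{Prop:Pinched}
If $\im s_0>1$ and $0<\epsilon<1$, there is $(s,t)\in\overline{\calM}$ with $|s-s_0|<2\epsilon$ for which $\Gamma(s,t)$ is maximally pinched.
\end{proposition}

\begin{proof}
Take $t_0$ from Lemma~\ref{Lem:Rigid}, and points $(s_k,t_k)\in\calM$, for $k\geq1$, converging to $(s_0,t_0)$. Every complete hyperbolic twice-punctured torus has a pants decomposition of uniformly bounded length. By the collar lemma, all points of $\calM$ are therefore $m_0$-thin for a universal $m_0>0$; see~\cite[Chapters~4 and~5]{Buser}.

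Take $m\geq m_0$ as in Lemma~\ref{Lem:Pinch}, for $\epsilon$ and some $h>\max(\im s_0,\im t_0)$. Stretch the whole of both annuli by $K=m/m_0$. This gives $K$-quasiconformal deformations $f_k$ of $\Gamma(s_k,t_k)$ whose new parameters $(s_k',t_k')$ are $m$-thin.

Since $K$ does not depend on $k$, a subsequence of the $f_k$ converges uniformly on the sphere to a deformation of $\Gamma(s_0,t_0)$. By Lemma~\ref{Lem:Rigid}, along this subsequence
\[ (s_k',t_k')=(f_k(s_k),Jf_kJ(t_k))\longrightarrow(s_0,t_0). \]
Apply Lemma~\ref{Lem:Pinch} to $(s_k',t_k')$ with $k$ large.
\end{proof}

\section{Pinched compression bodies}\label{Sec:ComprBodies}

We now turn the parameter $s$ into a cusp shape. Recall that a compression body $W$ with negative boundary $\bdy_-W=S$ is a connected manifold obtained from $S\times[0,1]$ by attaching one-handles along $S\times\{1\}$. The rest of its boundary is denoted $\bdy_+W$.

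\begin{lemma}\label{Lem:ComprBody}
Let $(s,t)\in\overline{\calM}$ with $\Gamma(s,t)$ maximally pinched, and let $n\geq1$. There is a compression body $W$, with $\bdy_-W$ a pair of tori $T_1$, $T_2$ and $\bdy_+W$ of genus $n+1$, and a pants decomposition $P$ of $\bdy_+W$, with the following property. The manifold $W\smallsetminus(\bdy_-W\cup P)$ has a complete, finite volume hyperbolic metric with totally geodesic boundary, in which the cusp $T_1$ has shape $\CC/(2\ZZ+s\ZZ)$.
\end{lemma}

\begin{proof}
Let $Y$ be the convex core of $\HH^3/\Gamma(s,t)$. As $\chi(Y)=-2$, it is bounded by four 3-punctured spheres. By Lemma~\ref{Lem:Closure}, two of these, $S_1$ and $S_2$, are covered by the vertical planes over $\bdy D_1$ and $\bdy D_2$. Glue $S_1$ to $S_2$ by the isometry $U=U_s$, and call the result $Y_1$.

The cusp of $Y$ at $\infty$ is the top of the slab between the two planes, modulo $A$. The gluing closes it up to a rank-2 cusp $T_1$ with cross section $\CC/(2\ZZ+s\ZZ)$. By symmetry, the cusp at $0$ closes up to a rank-2 cusp $T_2$, with group generated by $B$ and $CU=V_t$. By van Kampen's theorem,
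\[
\pi_1(Y_1)=\langle A,B,C,U\mid UAU^{-1}=A,\ UBU^{-1}=C^{-1}BC\rangle
=\langle A,U\rangle*\langle B,CU\rangle\cong\ZZ^2*\ZZ^2 .
\]

Any two totally geodesic 3-punctured spheres can be glued by an orientation-reversing isometry~\cite{Adams}. Form $Y_{k+1}$ by gluing a new copy of $Y$, along $S_1$, to a boundary component of $Y_k$. This leaves $T_1$ and $T_2$ unchanged. Since $\pi_1(Y)=\pi_1(S_1)*\ZZ$, it adds a free factor $\ZZ$ to the fundamental group. So $\pi_1(Y_n)$ is the free product of $\ZZ^2*\ZZ^2$ and a free group of rank $n-1$.

Let $W$ be the compact manifold obtained from $Y_n$ by truncating its cusps. It is orientable and irreducible. Cut it along disjoint compressing disks until the boundary is incompressible. Each resulting piece is a ball or has a noncyclic, freely indecomposable fundamental group~\cite[Chapter~7]{Hempel}. By the uniqueness of free product decompositions, exactly two pieces are not balls, and these have group $\ZZ^2$. Each is thus a copy of $T^2\times I$ \cite[Chapter~10]{Hempel}. The tori $T_1$ and $T_2$ miss the disks and are not homotopic, so one lies in the boundary of each copy.

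Reversing the cuts shows that $W$ is a compression body with $\bdy_-W=T_1\cup T_2$. Since $\chi(W)=-n$, the surface $\bdy_+W$ has genus $n+1$. Let $P$ consist of the cores of the annuli in $\bdy_+W$ that come from rank-1 cusps.
\end{proof}

\section{Manifolds of tunnel number $n$}\label{Sec:Proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Identify the Teichm\"uller space of the torus with the upper half plane, letting $\tau$ correspond to $\CC/(\ZZ+\tau\ZZ)$. After a change of basis, the given open set contains a point $\tau$ with $\im\tau\geq\sqrt3/2$. Apply Proposition~\ref{Prop:Pinched} with $s_0=2\tau$ to obtain a maximally pinched group $\Gamma(s,t)$ with $s/2$ in the open set. Let $W$ and $P$ be as in Lemma~\ref{Lem:ComprBody}, and put $\Sigma=\bdy_+W$.

Double the hyperbolic manifold of that lemma along its geodesic boundary. The result is a complete, finite volume hyperbolic manifold, homeomorphic to the interior of $(W\cup_\Sigma W')\smallsetminus P$, where $W'$ is the mirror image of $W$. Its cusps are $T_1$, $T_2$, their mirror images $T_1'$, $T_2'$, and one for each curve of $P$. The shape of $T_1$ is $s/2$.

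Choose slopes $r_1$ on $T_1$ and $r_2$ on $T_2$, and an integer $k$. Fill $T_2$ along $r_2$, and fill $T_1'$, $T_2'$ along the mirror images of $r_1$, $r_2$. Fill each curve of $P$ along $\mu+2k\lambda$, where $\mu$ is its meridian and $\lambda$ is the longitude determined by $\Sigma$. Call the result $M$. If $r_1$ and $r_2$ are long and $k$ is large, the hyperbolic Dehn filling theorem~\cite{Thurston, NeumannZagier} shows that $M$ is hyperbolic of finite volume, and that the shape of its one cusp $T_1$ is as close to $s/2$ as we wish. In particular, we may take it to lie in the given open set.

Filling a torus in the negative boundary of a compression body replaces a copy of $T^2\times I$ by a solid torus. So $W(r_2)$ is a compression body with negative boundary $T_1$, and $H=W(r_1,r_2)$ is a handlebody of genus $n+1$. The fillings along $P$ change the gluing along $\Sigma$ by a product $\phi$ of even powers of Dehn twists. Hence $M=W(r_2)\cup_\phi H'$, where $H'$ is the mirror image of $H$, and the tunnel number of $M$ is at most $n$.

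For the lower bound, fill $M$ along $r_1$ to obtain $H\cup_\phi H'$. The map $\phi$ acts trivially on $H_1(\Sigma;\ZZ/2)$, so the Mayer--Vietoris sequence gives
\[ H_1(H\cup_\phi H';\ZZ/2)\cong H_1(H;\ZZ/2)\cong(\ZZ/2)^{n+1}. \]
This group is a quotient of $\pi_1(M)$, which therefore needs at least $n+1$ generators. The handlebody of a genus $g$ Heegaard splitting provides $g$ generators. So $g\geq n+1$, and $M$ has tunnel number exactly $n$.
\end{proof}

\end{document}
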